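\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\sT}{\mathscr T}
\newcommand{\cd}{\mathsf c}
\newcommand{\ulA}{\underline A}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Bounded $H_\infty$-calculus on stratified spaces]{Bounded $H_\infty$-calculus for differential operators on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

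\begin{abstract}
Parameter-elliptic realizations of differential operators on compact stratified spaces of arbitrary depth are shown to have a bounded $H_\infty$-calculus in weighted $L_p$-Sobolev spaces for all $1<p<\infty$. For extensions determined by a weight, invertibility of the normal families for a single $p$ is necessary and sufficient. We apply this to strongly elliptic systems and to a boundary condition with variable indicial roots.
\end{abstract}

\maketitle

\section{Introduction}

We prove that differential operators on compact stratified spaces of arbitrary depth have a bounded $H_\infty$-calculus in weighted $L_p$-Sobolev spaces, for every $1<p<\infty$, whenever they are parameter-elliptic for a sector
\[
 \Lambda=\{\lambda\in\C:|\arg\lambda|\ge\theta\}\cup\{0\},\qquad 0<\theta<\pi .
\]
The precise statement is Theorem \ref{thm:hinfty}. It covers systems of any order, indicial roots that vary along the strata, and boundary conditions on the singular set. Ellipticity has to be verified for only one exponent $p$. For isolated conical points a theorem of this kind is due to Schrohe and Seiler \cite{SS}.

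Near a singular point, a stratified space looks like a wedge $\R^q\times C$, where $C=(0,\infty)\times Z$ is the cone over a stratified space $Z$ of smaller depth. With $y\in\R^q$ and the radial variable $t$, the operators we have in mind are of the form
\begin{equation}\label{eq:wedge}
 A=t^{-\mu}\sum_{k+|l|\le\mu}a_{kl}(t,y)(-t\partial_t)^k(tD_y)^l .
\end{equation}
Here $a_{kl}$ is smooth up to $t=0$, with values in the operators of the same type on $Z$ of order $\mu-k-|l|$. Freezing the coefficients and replacing $D_y$ by $\xi$ produces the \emph{normal family} $\wh A(\xi)$ on $C$. For $q=0$ this is the model cone operator of \cite{SS}.

Recall that $\Lambda$ is a sector of minimal growth for a closed operator $\ulA$ if $(\lambda-\ulA)^{-1}$ exists and is $O(|\lambda|^{-1})$ for large $\lambda\in\Lambda$. For large $c$ one can then form
\[
 f(\ulA+c)=\frac1{2\pi i}\int_{\partial\Lambda}f(\lambda)(\lambda-c-\ulA)^{-1}\,d\lambda ,
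\]
where $f$ is holomorphic on $\C\setminus\Lambda$, continuous up to the boundary, and decays like a negative power. If moreover $\|f(\ulA+c)\|\le C\|f\|_\infty$, then $\ulA+c$ is said to have a bounded $H_\infty$-calculus. For $\theta<\pi/2$ this yields maximal regularity in the spaces considered here \cite{KW}.

Our result is simplest for extensions singled out by a weight $\beta$, which assigns a number to each stratum. Suppose that the principal symbol is parameter-elliptic. Theorem \ref{thm:weight} says that the invertibility of all the operators
\[
 \lambda-\wh A(\xi):\cK^{\mu,\beta}_2(C)\longrightarrow\cK_2^{0,\beta-\mu}(C),\qquad 0\ne(\xi,\lambda)\in\R^q\times\Lambda,
\]
gives a bounded $H_\infty$-calculus on $\cH^{s,\gamma}_p$ for all $s$, all $p$, and all weights with $\gamma=\beta-\mu$ or $\beta-\mu<\gamma<\beta$. Conversely, minimal growth on the domain $\cH^{\mu,\beta}_p$ for a single $p$ forces the normal families to be invertible. For general boundary conditions we prove sufficiency only.

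The $H_\infty$-calculus on conic manifolds was developed in \cite{CSS,SS,RSS}, the last two papers building on the resolvent estimates initiated in \cite{GKM1}. For a smooth edge, Gil, Krainer and Mendoza \cite{GKM2} derived minimal growth of the minimal extension in $L_2$ from the invertibility of the normal family; for other domains see \cite{KM}. In $L_p$ there are results for the Laplacian on manifolds with edges \cite{Ro} and for the Dirichlet Laplacian on cones and wedges \cite{CLW}. Heat kernel methods \cite{DR,BK} apply when Gaussian or off-diagonal bounds are available. Elliptic theory without parameter on edges and higher singularities is treated in \cite{Ma,Schu,Da,MR,ALMP}. As far as we know, no criterion for the $H_\infty$-calculus of general elliptic operators has been published even for one smooth edge.

The main difficulty is the resolvent estimate for all $p$. We use no pseudodifferential calculus on the singular space. Instead we blow up a sequence violating the estimate, in the spirit of \cite{Si,AG} and of the limit operator method \cite{LS}. The centres of the blow-up are found by averaging (Lemma \ref{lem:select}). The limit then grows so slowly along the edge that the normal families detect it, whatever the value of $p$. In passing to the $H_\infty$-calculus we follow \cite{CSS} in separating an interior parametrix from a remainder of Hardy type. The remainder is estimated by comparing neighbouring weights, a device related to Dore's theorem \cite{Do}.

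Section \ref{sec:notation} fixes the geometry and the function spaces. Section \ref{sec:ext} describes boundary conditions and their model problems. The resolvent is constructed in Section \ref{sec:res}, and the $H_\infty$-calculus is obtained in Section \ref{sec:hinfty}. Section \ref{sec:appl} expresses ellipticity through the normal families and gives applications.

\section{Basic notation}\label{sec:notation}

We write $a\simeq b$ for two-sided estimates with uniform constants, and $p'$ for the exponent dual to $p$.

\subsection{Stratified spaces}
We consider locally compact metric spaces $\ol M$ with closed subsets $\Sigma_1\subset\dots\subset\Sigma_J$ and positive integers $\cd_1,\dots,\cd_J$, the codimensions. The set $M=\ol M\setminus\Sigma_J$ is dense and is an $n$-dimensional manifold with a Riemannian metric $g$ which locally induces the distance. On $M$ we are given a differential operator $A$ of order $\mu\ge1$ with smooth coefficients. It acts in a hermitian bundle with unitary connection $\nabla$, which we suppress.

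Let $d_j$ be the distance to $\Sigma_j$, with $d_j=1$ if $j=0$ or $\Sigma_j=\emptyset$, and let $\rho=d_J$. A \emph{chart} between two such spaces is a homeomorphism of open subsets which preserves every $\Sigma_j$, is a diffeomorphism of the regular parts, and is covered there by a unitary bundle map.

A \emph{wedge} is such a space of the form $\ol T=\R^q\times\ol C$, with $\ol C$ the metric cone over a compact space. Thus $T=\R^q\times C$, $C=(0,\infty)\times Z$, and $g_T=dy^2+dt^2+t^2g_Z$. We require the following.
\begin{itemize}
\item The sets $\Sigma_j$ and the connection are invariant under dilations and under translations in $y$.
\item The operator $A_T$ commutes with these translations and is homogeneous of degree $-\mu$.
\item The first non-empty $\Sigma_j$ is the axis $t=0$, and $\cd_j=n-q$ for this $j$.
\end{itemize}
By $B_R$ we denote the ball of radius $R$ about the origin of $\ol T$.

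\begin{definition}\label{def:strat}
The pair $(\ol M,A)$ has depth $0$ if $\Sigma_J=\emptyset$. It has depth at most $d$ if for every $x\in\Sigma_J$ there are a wedge, whose part $\{t>0\}$ has depth at most $d-1$, and a chart $\Phi$ with $\Phi(0)=x$ such that the following holds. The bi-Lipschitz constant of $\Phi$ on $B_R$ tends to $1$ as $R\to0$. Writing $\Phi^*A-A_T=\sum_{j\le\mu}b_j\nabla^j$, we have for all $k$
\[
 \rho^k|\nabla^k(\Phi^*g-g_T)|\to0,\qquad \rho^{\mu-j+k}|\nabla^kb_j|\to0
\]
as the argument tends to the origin. The same is required of the connection, viewed as an operator of order one.
\end{definition}

The wedges occurring at any stage of this recursion are the \emph{model wedges}. From now on $\ol M$ is compact, of finite depth and of diameter at most $1$, and $\Sigma_J\neq\emptyset$.

The operators \eqref{eq:wedge} on smoothly stratified spaces with iterated edge metrics \cite{ALMP} are examples, with $A_T$ obtained by freezing coefficients. So are operators with smooth coefficients on a closed polyhedron in $\R^n$. In both cases one lists the singular strata by increasing dimension and lets $\Sigma_j$ be the union of the first $j$.

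\subsection{Blow-ups}

\begin{lemma}\label{lem:blowup}
Let $x_k\in\ol M$ and $0<\ell_k\to0$. After passing to a subsequence, there are a space $\ol T$ and charts $\Phi_k:B_{R_k}\to\ol M$, $R_k\to\infty$, with the following properties.
\begin{itemize}
\item[(a)] $\ol T$ is a model wedge, or $\R^n$ with a homogeneous operator $A_T$ with constant coefficients.
\item[(b)] $\Phi_k^{-1}(x_k)$ converges, and the image of $\Phi_k$ contains $B(x_k,R_k\ell_k/2)$. If distances in $\ol M$ are divided by $\ell_k$, the bi-Lipschitz constants of $\Phi_k$ tend to $1$.
\item[(c)] $\ell_k^{-2}\Phi_k^*g$, $\Phi_k^*\nabla$ and $A_k:=\ell_k^\mu\Phi_k^*A$ converge to $g_T$, $\nabla$ and $A_T$, smoothly on compact subsets of $T$.
\end{itemize}
We call this a blow-up. Every model wedge occurs in some blow-up.
\end{lemma}

\begin{proof}
We use induction on the depth, for convergent sequences in locally compact spaces. If the limit point is regular, take normal coordinates. Otherwise Definition \ref{def:strat} allows us to replace $\ol M$ by the wedge at that point. Translate $x_k$ to $y=0$ and let $t_k$ be its radial coordinate.

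If $t_k/\ell_k$ has a bounded subsequence, dilate by $\ell_k$. If not, dilate by $t_k$. This moves $x_k$ into the compact set $\{y=0,\,t=1\}$ and replaces $\ell_k$ by $\ell_k/t_k\to0$, so the induction hypothesis applies. The last assertion follows by the same induction.
\end{proof}

Taking $\ell_k=\rho(x_k)$ and arguing by contradiction, we see that there is a $b\in(0,1/4)$ with the following property. On the balls $B(x,2b\rho(x))$, in normal coordinates and frames rescaled by $\rho(x)$, the coefficients of $g$ and $\rho(x)^\mu A$ are uniformly bounded with all derivatives. We call $B(x,b\rho(x))$ a \emph{Whitney ball}. The same holds on each model wedge. A partition of unity provides a smooth $\tilde\rho\simeq\rho$ with $|\nabla^j\tilde\rho|\le C_j\rho^{1-j}$.

\subsection{Weights}
A \emph{weight} is a vector $\gamma\in\R^J$. Inequalities between weights are meant componentwise, and numbers are identified with constant vectors. For $0<r\le1$ put
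\[
 w^\gamma=\prod_{j=1}^J\Big(\frac{d_j}{d_{j-1}}\Big)^{\gamma_j},\quad
 w_r^\gamma=\prod_{j=1}^J\Big(\frac{d_j+r}{d_{j-1}+r}\Big)^{\gamma_j},\quad
 \pi_r^\gamma=\frac{w^\gamma}{w_r^\gamma},\quad m_r=\frac{\rho r}{\rho+r}.
\]
Then $w^1=\rho$. Since $d_j\le d_{j-1}$ on $M$, both $w^\gamma$ and $\pi_r^\gamma$ decrease as $\gamma$ increases. Moreover, with $N$ depending only on $\gamma$,
\begin{equation}\label{eq:moderate}
 m_r/r\le\pi_r^1\le2m_r/r,\qquad w_r^\gamma(x')\le\big(1+d(x,x')/r\big)^Nw_r^\gamma(x),
\end{equation}
and $w^\gamma\simeq w^\gamma(x)$ on $B(x,\rho(x)/2)$.

We use the same formulas on wedges. In a blow-up, each $d_j\circ\Phi_k/\ell_k$ is either asymptotic to the corresponding distance in $\ol T$ or tends to infinity. Hence, with constants $C_k$,
\begin{equation}\label{eq:wlimit}
 w^\gamma\circ\Phi_k=C_k(1+o(1))\,w_T^\gamma\qquad\text{uniformly on bounded subsets of }T .
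\end{equation}
We introduce the measures $d\nu=w^{-\cd}\,d\mathrm{vol}$ and $d\nu_\delta=\rho^\delta d\nu$.

\begin{lemma}\label{lem:volume}
For $\delta>0$ we have $\nu_\delta(B(x,r))\simeq r^nw_r^{\delta-\cd}(x)$ for $x\in\ol M$ and $0<r\le1$. In particular, $\nu_\delta$ is finite and doubling. On a model wedge, $\nu_\delta(B_R)=CR^{q+\delta}$.
\end{lemma}

\begin{proof}
The estimate is local, invariant under the charts, and clear in depth $0$. So consider a wedge, and assume that it holds locally on $\{t>0\}$. The measure $\nu_\delta$ is translation invariant and homogeneous of degree $q+\delta$. Therefore $\{|y|<1,\ 2^{-i}\le t<2^{1-i}\}$ has measure $C2^{-i\delta}$, which gives the last assertion.

If $t(x)\le r/4$, both sides of the estimate are comparable to $r^{q+\delta}$. Otherwise we translate and dilate $x$ into $\{y=0,\,t=1\}$. Both sides scale alike, and the induction hypothesis applies.
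\end{proof}

\subsection{Function spaces}
For $1<p<\infty$ let
\[
 \|u\|_{\gamma,p}=\|w^{\cd/2-\gamma}u\|_{L_p(\nu)} .
\]
For $s\in\N_0$, the space $\cH_p^{s,\gamma}$ consists of all $u$ with $\|\rho^j\nabla^ju\|_{\gamma,p}<\infty$ for $j\le s$. On a conic manifold these are the spaces of \cite{SS}. The space $C_c^\infty(M)$ is dense in them. The inner product $(\cdot,\cdot)$ of $L_2(M)=\cH_2^{0,0}$ identifies the dual of $\cH_p^{0,\gamma}$ with $\cH_{p'}^{0,-\gamma}$.

For $p\le p_1<\infty$ and $\delta>0$ we have
\begin{equation}\label{eq:embed}
 \cH_{p_1}^{0,\gamma}\subset\cH_p^{0,\gamma-\delta},\qquad
 \cH_p^{1,\gamma}\subset\cH_{p_1}^{0,\gamma-\delta}\quad\text{if }\ \frac np-\frac n{p_1}\le\min(\delta,1).
\end{equation}
The first inclusion is H\"older's inequality. The second is Sobolev's inequality on Whitney balls, whose $\nu$-measure is at least a constant times $\rho^n$.

Suppose that $A$ is uniformly elliptic with respect to $g$. Let $m=\rho$ or $m=m_r$, and let $\Omega>0$ be uniformly comparable to a constant on each ball $B(x,m(x)/2)$. Summing interior estimates gives
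\begin{equation}\label{eq:interior}
 \sum_{j\le\mu}\|\Omega\, m^j\nabla^ju\|_{L_p}\le C\big(\|\Omega\, m^\mu Au\|_{L_p}+\|\Omega u\|_{L_p}\big)
\end{equation}
whenever the right-hand side is finite. The same holds on model wedges and for the normal families.

\section{Closed extensions and their model problems}\label{sec:ext}

We fix an exponent $1<p_0<\infty$, for instance $p_0=2$, and weights
\[
 \alpha<\beta\le\alpha+\mu .
\]
Solutions will be measured with the weight $\beta$ and right-hand sides with $\alpha$. Let $A^t$ be the formal adjoint of $A$.

\subsection{Boundary conditions}

\begin{definition}\label{def:bc}
A \emph{boundary condition} is a pair of linear spaces $\sT,\sT^t$ of smooth sections on $M$, both containing $C_c^\infty(M)$, such that for some $\delta_0>0$
\[
 \sT\subset\cH_{p_0}^{0,\beta+\delta_0},\quad A\sT\subset\cH_{p_0}^{0,\alpha+\delta_0},\quad
 \sT^t\subset\cH_{p_0'}^{0,-\alpha+\delta_0},\quad A^t\sT^t\subset\cH_{p_0'}^{0,-\beta+\delta_0},
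\]
and $(Au,v)=(u,A^tv)$ for all $u\in\sT$, $v\in\sT^t$.
\end{definition}

The \emph{adjoint problem} arises from the substitution
\[
 (A,\alpha,\beta,p_0,\sT,\sT^t)\longmapsto(A^t,-\beta,-\alpha,p_0',\sT^t,\sT).
\]
We call $u\in\cH_{p_0}^{0,\beta-\delta_0}$ a \emph{weak solution} of $(\lambda-A)u=f\in\cH_{p_0}^{0,\alpha-\delta_0}$ if
\[
 (u,(\bar\lambda-A^t)v)=(f,v)\qquad\text{for all }v\in\sT^t .
\]
For $\alpha\le\gamma\le\beta$ and $p\ge p_0$, the associated extension $\ulA$ in $\cH_p^{s,\gamma}$ has the domain
\begin{equation}\label{eq:domain}
 \big\{u\in\cH_p^{s,\gamma}\cap\cH_p^{0,\beta}:\ Au\in\cH_p^{s,\gamma},\ (Au,v)=(u,A^tv)\text{ for all }v\in\sT^t\big\}.
\end{equation}

\begin{example}\label{ex:bc}
(a) Take $\alpha=\beta-\mu$ and $\sT=\sT^t=C_c^\infty(M)$. For uniformly elliptic $A$, the domain is
\begin{equation}\label{eq:weightdomain}
 \{u\in\cH_p^{s+\mu,\beta}:Au\in\cH_p^{s,\gamma}\}.
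\end{equation}
We say that this extension is \emph{determined by the weight} $\beta$. For $\gamma=\beta-\mu$ its domain is $\cH_p^{s+\mu,\gamma+\mu}$. For larger $\gamma$ it also contains those singular terms which lie in $\cH^{0,\beta}_p$.

(b) For the extensions on conic manifolds studied in \cite{SS}, one adds to $C_c^\infty(M)$ the finitely many singular functions in the domain of the operator and of its adjoint, respectively. One takes $\alpha$ and $\beta$ close to $\gamma$.
\end{example}

\subsection{Model problems}
Consider a blow-up in which $\ol T$ is a wedge. Let $\wh\sT^t$ consist of all $v$ on $T$ for which there are $R,\delta>0$ and elements of $\sT^t$, supported in $\Phi_k(B_R)$, whose pull-backs $v_k$ satisfy
\[
 v_k\to v\ \text{ in }\cH_{p_0'}^{0,-\alpha+\delta}(T),\qquad A_k^tv_k\to A_T^tv\ \text{ in }\cH_{p_0'}^{0,-\beta+\delta}(T).
\]
Here $A_k^t=\ell_k^\mu\Phi_k^*A^t$. The space $\wh\sT^t$ contains $C_c^\infty(T)$, and it can only grow when we pass to a subsequence.

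\begin{definition}\label{def:null}
A \emph{null solution} for $\lambda\in\Lambda$ is a section $u$ on $T$ with
\[
 (u,(\bar\lambda-A_T^t)v)=0\qquad\text{for all }v\in\wh\sT^t,
\]
such that, for every $\delta>0$, the norm $\|1_{B_R}u\|_{\beta-\delta,p_0}$ is finite and grows at most polynomially in $R$. For $\lambda=0$ we require this norm to be $O(R^{q/p_0+2\delta})$ as $R\to\infty$.
\end{definition}

\section{Parameter-ellipticity and the resolvent}\label{sec:res}

Let $\sigma(A)$ be the principal symbol. We call the boundary condition \emph{parameter-elliptic} if the following holds.
\begin{itemize}
\item[(E1)] $\|(\lambda-\sigma(A)(x,\zeta))^{-1}\|\le C(|\lambda|+|\zeta|_g^\mu)^{-1}$ for all $x\in M$ and all $0\ne(\zeta,\lambda)\in T_x^*M\times\Lambda$.
\item[(E2)] Whenever $\ell_k\to0$ and $\rho(x_k)=O(\ell_k)$, some subsequence has a blow-up in which neither the problem nor its adjoint has a non-zero null solution for any $\lambda\in\Lambda$.
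\end{itemize}
These conditions are symmetric under taking adjoints. In Section \ref{sec:appl} we shall derive (E2) from conditions on the normal families. Throughout, $r=|\lambda|^{-1/\mu}$.

\begin{theorem}\label{thm:res}
Assume \textup{(E1)} and \textup{(E2)}. For large $\lambda\in\Lambda$ and every $f\in\cH_{p_0}^{0,\alpha}$, the equation $(\lambda-A)u=f$ has a unique weak solution $u=R(\lambda)f$ in $\cH_{p_0}^{0,\beta}$. For every weight $\gamma$ and every $1<p<\infty$ there are constants $C,R_0$ such that
\begin{equation}\label{eq:main}
 |\lambda|\,\|\pi_r^{\gamma-\beta}u\|_{\gamma,p}\le C\,\|\pi_r^{\gamma-\alpha}f\|_{\gamma,p}
\end{equation}
for $f\in C_c^\infty(M)$ and $\lambda\in\Lambda$, $|\lambda|\ge R_0$.
\end{theorem}

For $\alpha\le\gamma\le\beta$ we have $\pi_r^{\gamma-\alpha}\le1\le\pi_r^{\gamma-\beta}$. So \eqref{eq:main} contains the estimate of minimal growth, with a gain at distance less than $r$ from the singular set.

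\subsection{Choosing the centre of a blow-up}
Let $\av_\delta(H,B)$ be the mean value of $H$ over $B$ with respect to $\nu_\delta$, where $\nu_0=\nu$.

\begin{lemma}\label{lem:select}
There are constants $C_\delta$, $\delta\in\{1,\frac12,\frac13,\dots\}$, with the following property. Let $0<r\le1$, $m=m_r$, and let $0\le H_0\le H$ satisfy $0<\int H\,d\nu\le2\int H_0\,d\nu<\infty$. Then there is an $x\in M$ such that, for all these $\delta$ and all $R\ge1$,
\[
 \av_\delta\big(H,B(x,Rm(x))\big)\le C_\delta R^{2\delta}\av_0\big(H_0,B(x,m(x)/2)\big),
\]
and the mean value on the right is positive.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:fubini}
 \int\av_\delta\big(H,B(x,Rm(x))\big)\,d\nu(x)\le C_\delta R^\delta\int H\,d\nu .
\end{equation}
By Fubini's theorem it suffices to bound, for fixed $x'$,
\begin{equation}\label{eq:kernel}
 \int_E\Big(\frac{\rho(x')}{\rho(x)}\Big)^\delta\frac{d\nu_\delta(x)}{\nu_\delta(B(x,Rm(x)))},\qquad E=\{x:d(x,x')<Rm(x)\}.
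\end{equation}
Let $E_i$, $i\ge0$, be the part of $E$ where $2^{-i-1}r<m\le2^{-i}r$. For $x\in E_i$,
\[
 E_i\subset B(x',2^{-i}rR)\subset B(x,4Rm(x)).
\]
By doubling, the contribution of $E_i$ is therefore at most $C_\delta\sup_{E_i}(\rho(x')/\rho)^\delta$. On $E$ we have $\rho(x')/\rho\le2R$, and on $E_i$, $i\ge1$, we have $\rho\simeq2^{-i}r$. The contributions of the non-empty $E_i$, $i\ge1$, are thus dominated by a geometric progression whose terms are at most $C_\delta R^\delta$. This proves \eqref{eq:fubini}.

Next let $h(x)=\av_0(H_0,B(x,m(x)/2))$. Since $m$ is $1$-Lipschitz, $d(x,x')<m(x')/4$ implies $x'\in B(x,m(x)/2)$. In this case $B(x,m(x)/2)$ and $B(x',m(x')/4)$ have comparable $\nu$-measure. Fubini's theorem gives $\int h\,d\nu\ge c\int H_0\,d\nu$.

By \eqref{eq:fubini} there are numbers $b_l>0$, independent of $H$ and $r$, such that
\[
 W(x)=\sum_{l\ge1}\sum_{i\ge0}b_l\,2^{-2i/l}\av_{1/l}\big(H,B(x,2^im(x))\big)
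\]
satisfies $\int W\,d\nu\le\frac12\int h\,d\nu$. Hence $W(x)<h(x)$ for some $x$. This is the assertion for $R=2^i$, and doubling gives it for all $R\ge1$.
\end{proof}

\subsection{The a priori estimate}

\begin{proposition}\label{prop:apriori}
Assume \textup{(E1)} and \textup{(E2)}. Given a weight $\gamma$ and $p_0\le\bar p<\infty$, there are $0<\eps<\delta_0$ and $C,R_0$ with the following property. Let $p_0\le p\le\bar p$ and $\lambda\in\Lambda$, $|\lambda|\ge R_0$. If $u\in\cH_p^{0,\beta-\eps}$ is a weak solution of $(\lambda-A)u=f\in\cH_p^{0,\alpha}$, then $u\in\cH_p^{0,\beta}$ and \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
For $0<\tau\le1$ let $\vartheta=\min(1,\rho/\tau)^\eps$ and
\[
 \Omega=\vartheta\,w_r^{\beta-\gamma}w^{\cd/2-\beta},\qquad
 \Omega'=\vartheta\,w_r^{\alpha-\gamma}w^{\cd/2-\alpha}=\pi_r^{\beta-\alpha}\Omega .
\]
The functions $U=\Omega|u|$ and $F=r^\mu\Omega'|f|$ belong to $L_p(\nu)$. It suffices to prove $\|U\|_{L_p(\nu)}\le C\|F\|_{L_p(\nu)}$ uniformly in $\tau$, for then we may let $\tau\to0$.

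Suppose that no choice of $\eps,C,R_0$ achieves this. Then for every $k$ there are data $\eps_k\le1/k$, $p_k$, $\tau_k$, $\lambda_k$, $u$, $f$ with $|\lambda_k|\ge k$ and $\|U\|>k\|F\|$. We may assume that $p_k$ converges.

\emph{Step 1: Rescaling.} Apply Lemma \ref{lem:select} with $r=r_k$, $H_0=U^{p_k}$ and $H=U^{p_k}+(kF)^{p_k}$. Let $x_k$ be the resulting point, and put $\ell_k=m_{r_k}(x_k)\le r_k\to0$. Multiplying $u$ and $f$ by a constant, we arrange that
\begin{equation}\label{eq:normal}
 \av_0\big(U^{p_k},B(x_k,\ell_k/2)\big)=1,\qquad
 \av_\delta\big(H,B(x_k,R\ell_k)\big)\le C_\delta R^{2\delta}.
\end{equation}
Along a subsequence, $\lambda_k\ell_k^\mu\to\lambda_\infty\in\Lambda$, and $\rho(x_k)/\ell_k$ is bounded or tends to infinity. In the first case we choose a blow-up as in (E2). In the second we choose any blow-up; then $T=\R^n$ and $|\lambda_\infty|=1$. Since $\rho(x_k)\ge\ell_k$, the points $\Phi_k^{-1}(x_k)$ converge to a regular point. Set
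\[
 u_k=\Omega(x_k)\,\Phi_k^*u,\qquad f_k=\ell_k^\mu\,\Omega(x_k)\,\Phi_k^*f .
\]

\emph{Step 2: Bounds.} From $\beta-\alpha\le\mu$ and \eqref{eq:moderate} we get
\[
 r_k^\mu\,\Omega'(x_k)\ge r_k^\mu\,\pi_{r_k}^\mu(x_k)\,\Omega(x_k)\ge\ell_k^\mu\,\Omega(x_k).
\]
Also $\vartheta/\vartheta(x_k)\ge\min(1,\rho/\rho(x_k))^{\eps_k}$. Together with \eqref{eq:moderate} and \eqref{eq:wlimit}, this shows that on $B_R$, for $k$ large depending on $R$,
\[
 w_T^{\cd/2-\beta}|u_k|\le G_k\,U\circ\Phi_k,\qquad
 w_T^{\cd/2-\alpha}|f_k|\le G_k\,F\circ\Phi_k .
\]
Here $G_k=C\min(1,\rho_T)^{-\eps_k}(1+R\ell_k/r_k)^N$, with $C$ and $N$ independent of $R$. By \eqref{eq:wlimit}, the mean values in \eqref{eq:normal} may be computed with the measures $\nu_\delta$ of $T$.

Given $\delta>0$, we use \eqref{eq:normal} with an exponent $\delta_1\le\delta/6$ and take $k$ so large that $\eps_k\le\delta/2$. Since $p_k\ge p_0$, H\"older's inequality and Lemma \ref{lem:volume} yield, for large $k$,
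\begin{equation}\label{eq:bounds}
 \|1_{B_R}u_k\|_{\beta-\delta,p_0}+k\,\|1_{B_R}f_k\|_{\alpha-\delta,p_0}
 \le C_\delta R^{q/p_0+2\delta}(1+R\ell_k/r_k)^N .
\end{equation}
For $T=\R^n$ we read $q=n$, and all weights equal $1$.

\emph{Step 3: The limit.} By \eqref{eq:normal}, $u_k$ and $kf_k$ are bounded in $L_{p_k}$ on compact subsets of $T$. Since $(\lambda_k\ell_k^\mu-A_k)u_k=f_k$, interior estimates bound $u_k$ there in $W^\mu_{p_k}$. By Rellich's theorem, a subsequence converges to some $u_\infty$ in $L_{p_*,\mathrm{loc}}(T)$ for a $p_*>\lim p_k$. As $\Omega\simeq\Omega(x_k)$ on $B(x_k,\ell_k/2)$, the normalization in \eqref{eq:normal} shows that $u_\infty\ne0$.

By \eqref{eq:bounds}, $1_{B_R}u_k\to1_{B_R}u_\infty$ weakly in $\cH_{p_0}^{0,\beta-\delta}(T)$ for all $R$ and $\delta$. If $\lambda_\infty=0$, then $\ell_k/r_k\to0$. So in all cases $u_\infty$ satisfies the growth condition of Definition \ref{def:null}.

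Let $T$ be a wedge and $v\in\wh\sT^t$, with approximations $v_k$. The weak formulation reads
\[
 \big(u_k,(\bar\lambda_k\ell_k^\mu-A_k^t)v_k\big)=(f_k,v_k),
\]
with volume densities that converge uniformly on bounded sets to that of $T$. By \eqref{eq:bounds} we may pass to the limit, and the right-hand side tends to zero. Thus $u_\infty$ is a null solution, contradicting (E2).

If $T=\R^n$, then $u_\infty$ is a tempered solution of $(\lambda_\infty-A_T)u_\infty=0$ with $\lambda_\infty\ne0$. By (E1) and the Fourier transform, $u_\infty=0$. This is again a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:res}}
Uniqueness follows from Proposition \ref{prop:apriori}. By Green's formula, every $v\in\sT^t$ is a weak solution of the adjoint problem. Proposition \ref{prop:apriori}, applied to that problem, gives
\[
 \|v\|_{-\alpha,p_0'}\le C_\lambda\|(\bar\lambda-A^t)v\|_{-\beta,p_0'},\qquad v\in\sT^t .
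\]
The Hahn--Banach theorem now provides a weak solution $R(\lambda)f\in\cH_{p_0}^{0,\beta}$ for every $f\in\cH_{p_0}^{0,\alpha}$.

Let $R^t(\bar\lambda)$ be the solution operator of the adjoint problem. We claim that
\begin{equation}\label{eq:adj}
 (R(\lambda)f,h)=(f,R^t(\bar\lambda)h),\qquad f\in\cH_{p_0}^{0,\alpha},\ h\in\cH_{p_0'}^{0,-\beta}.
\end{equation}
If $f=(\lambda-A)u$ with $u\in\sT$, then $R(\lambda)f=u$, and \eqref{eq:adj} is the definition of $R^t(\bar\lambda)h$. Such $f$ are dense, since their annihilator consists of weak solutions of the homogeneous adjoint problem. This proves the claim.

Now let $f\in C_c^\infty(M)$, $u=R(\lambda)f$ and $\bar p>p_0$. Take $\eps$ and $R_0$ from Proposition \ref{prop:apriori}, and let $|\lambda|\ge R_0$. If $u\in\cH_p^{0,\beta}$ for some $p\in[p_0,\bar p]$, then $u\in\cH_p^{\mu,\beta}$ by \eqref{eq:interior}. By \eqref{eq:embed}, $u\in\cH_{p_1}^{0,\beta-\eps}$ as long as $0\le n/p-n/p_1\le\min(\eps,1)$. For such $p_1\le\bar p$, Proposition \ref{prop:apriori} restores the weight, so that $u\in\cH_{p_1}^{0,\beta}$.

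Finitely many steps lead from $p_0$ to $\bar p$. This proves \eqref{eq:main} for all $p\ge p_0$. For $p<p_0$, the estimate \eqref{eq:main} is dual, by \eqref{eq:adj}, to the estimate for the adjoint problem with weight $-\gamma$ and exponent $p'>p_0'$. \qed

\section{The bounded $H_\infty$-calculus}\label{sec:hinfty}

\begin{theorem}\label{thm:hinfty}
Assume \textup{(E1)} and \textup{(E2)}. Let $\alpha<\gamma<\beta$, $s\in\N_0$ and $1<p<\infty$. For large $\lambda\in\Lambda$, the operator $R(\lambda)$ extends from $C_c^\infty(M)$ to the resolvent of a closed extension $\ulA$ of $A$ in $\cH_p^{s,\gamma}$. For $p\ge p_0$ its domain is \eqref{eq:domain}. For large $c$, the operator $\ulA+c$ has a bounded $H_\infty$-calculus on $\cH_p^{s,\gamma}$.
\end{theorem}

By complex interpolation, the calculus is then bounded for all real $s\ge0$.

\begin{proof}
\emph{Step 1: Local operators.} Cover $M$ by Whitney balls with centres $x_i$ and bounded overlap, and put $\rho_i=\rho(x_i)$. Choose a subordinate partition of unity $\phi_i$ and functions $\psi_i$, supported in the balls, with $\psi_i=1$ near $\operatorname{supp}\phi_i$. We may assume that they are uniformly bounded with all derivatives in the rescaled coordinates. The norm of $\cH_p^{s,\gamma}$ is equivalent to a weighted $\ell_p$-norm of the numbers $\|\phi_iu\|_{W_p^s}$, taken in these coordinates, and neighbouring balls have comparable weights.

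Extend $\rho_i^\mu A$ from the $i$-th ball to an operator $A_i$ on $\R^n$ by composing its coefficients with a fixed smooth map into the doubled ball. The $A_i$ satisfy (E1) uniformly and have uniformly bounded smooth coefficients. We use the following known facts. There is a $c_0$ such that, uniformly in $i$,
\begin{gather}
 \|(z-A_i)^{-1}\|_{W_p^k\to W_p^{k+j}}\le C|z|^{j/\mu-1},\qquad z\in\Lambda,\ |z|\ge c_0,\label{eq:loc1}\\
 \Big\|\int_{z\in\partial\Lambda,\,|z|\ge c_0}f(z)(z-A_i)^{-1}\,dz\Big\|_{W_p^s\to W_p^s}\le C\|f\|_\infty .\label{eq:loc2}
\end{gather}
Here $0\le j\le\mu$ and $-\mu\le k\le s$. The first is the standard parameter-dependent estimate. The second expresses the uniformly bounded $H_\infty$-calculus of $A_i+c$ on $L_p(\R^n)$, see \cite{AHS}. That calculus carries over to the domains of the powers of $A_i+c$ and hence, by interpolation, to $W_p^s$. The shift and the truncation change the integral by at most $C\|f\|_\infty$.

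Choose $0<\eps\le1$ with $\alpha+2\eps\le\gamma\le\beta-\eps$. Let $R_0$ be admissible in Theorem \ref{thm:res} for the three weights $\gamma'=\gamma,\gamma\pm\eps$. We may assume $c_0\ge R_0$. Put
\[
 I_\lambda=\{i:|\lambda|\rho_i^\mu\ge c_0\},\qquad R_i(\lambda)=\rho_i^\mu(\rho_i^\mu\lambda-A_i)^{-1}\quad(i\in I_\lambda).
\]

\emph{Step 2: The resolvent.} Let $h\in C_c^\infty(M)$, $u=R(\lambda)h$ and $m_i=m_r(x_i)$. For $1\le k\le s$,
\[
 \|\phi_iu\|_{W_p^k}\le C\big(m_i^\mu\|\psi_ih\|_{W_p^k}+\|\psi_iu\|_{W_p^{k-1}}\big).
\]
For $i\notin I_\lambda$ this is interior regularity. For $i\in I_\lambda$ it follows from \eqref{eq:loc1} and the identity $\phi_iu=R_i(\lambda)(\phi_ih-[A,\phi_i]u)$.

We sum over $i$, use induction on $k$, and estimate the term of order zero by \eqref{eq:main}. Since $\pi_r^{\gamma'-\alpha}\le C(m_r/r)^\eps$, we obtain
\begin{equation}\label{eq:gain}
 |\lambda|\,\|R(\lambda)h\|_{\cH_p^{s,\gamma'}}\le C\Big(\sum_i(m_i/r)^{\eps p}\|\phi_ih\|^p_{\cH_p^{s,\gamma'}}\Big)^{1/p}.
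\end{equation}
In particular, $R(\lambda)$ extends to $\cH_p^{s,\gamma'}$ with norm $O(|\lambda|^{-1})$.

By uniqueness of weak solutions, the resolvent identity holds, and $R(\lambda)(\lambda-A)v=v$ for $v\in C_c^\infty(M)$. The extension of $R(\lambda)$ is injective, because $(\lambda-A)R(\lambda)h=h$ in the sense of distributions. So it is the resolvent of a closed extension $\ulA$. For $p\ge p_0$ its range is \eqref{eq:domain}, by \eqref{eq:main} and the uniqueness contained in Proposition \ref{prop:apriori}.

\emph{Step 3: Splitting.} Let
\[
 B(\lambda)=\sum_{i\in I_\lambda}\psi_iR_i(\lambda)\phi_i,\qquad
 S(\lambda)=\sum_{i\notin I_\lambda}\phi_i+\sum_{i\in I_\lambda}[A,\psi_i]R_i(\lambda)\phi_i .
\]
Then $B(\lambda)$ preserves $C_c^\infty(M)$, and $(\lambda-A)B(\lambda)=1-S(\lambda)$. Hence
\[
 R(\lambda)=B(\lambda)+R(\lambda)S(\lambda).
\]
Let $\Gamma=\{\lambda\in\partial\Lambda:|\lambda|\ge R_0\}$. By the resolvent identity, $2\pi i\,f(\ulA+c)$ differs from $\int_\Gamma f(\lambda)R(\lambda)\,d\lambda$ by an operator of norm at most $C\|f\|_\infty$. Substituting $z=\rho_i^\mu\lambda$ in each summand, we see from \eqref{eq:loc2} that $\int_\Gamma f(\lambda)B(\lambda)\,d\lambda$ has norm at most $C\|f\|_\infty$.

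\emph{Step 4: The remainder.} Let $S_k(\lambda)$ collect the summands of $S(\lambda)$ with $2^{-k-1}<\rho_i\le2^{-k}$, and let $\chi_k$ be the sum of the corresponding $\phi_i$. The operator $S_k(\lambda)$ reads and produces only values in a region $\rho\simeq2^{-k}$. By \eqref{eq:loc1} its norm is at most $C\min(1,2^kr)$. So \eqref{eq:gain} gives, on both spaces $\cH_p^{s,\gamma\pm\eps}$,
\[
 |\lambda|\,\|R(\lambda)S_k(\lambda)\|\le C\min\big((2^kr)^{-\eps},\,2^kr\big).
\]
The integral of the right-hand side with respect to $|d\lambda|/|\lambda|$ is bounded uniformly in $k$. Therefore
\[
 G_k=\int_\Gamma f(\lambda)R(\lambda)S_k(\lambda)\,d\lambda
\]
has norm at most $C\|f\|_\infty$ on both $\cH_p^{s,\gamma+\eps}$ and $\cH_p^{s,\gamma-\eps}$.

Where $\rho\simeq2^{-k}$, the norms of these two spaces differ from that of $\cH_p^{s,\gamma}$ by factors comparable to $2^{\pm\eps k}$. Consequently
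\[
 \|\chi_jG_k\|_{\cH_p^{s,\gamma}\to\cH_p^{s,\gamma}}\le C\,2^{-\eps|j-k|}\|f\|_\infty .
\]
The norm of $h$ in $\cH_p^{s,\gamma}$ is equivalent to the $\ell_p$-norm of the sequence $\|\chi_jh\|$. Young's inequality for sequences now bounds $\sum_kG_k$ by $C\|f\|_\infty$.
\end{proof}

\section{Normal families and applications}\label{sec:appl}

On a model wedge $T=\R^q\times C$, the normal family is the operator
\[
 \wh A(\xi)=e^{-iy\xi}A_Te^{iy\xi}
\]
on $C$. It is a polynomial in $\xi$. In this section $m=m_1=\rho/(1+\rho)$. For weights $\beta$ and $\kappa$, let $\cK_p^{s,\beta}(C)^\kappa$ be the space with the norm
\[
 \sum_{j\le s}\|w_1^{\beta+\kappa}m^j\nabla^jv\|_{\beta,p}.
\]
The weight $\kappa$ plays a role only at infinity, and we omit it if it is zero. For a smooth link, $\cK_2^{s,\beta}(C)$ is the usual space of the cone calculus. The dual of $\cK_p^{0,\beta}(C)^\kappa$ is $\cK_{p'}^{0,-\beta}(C)^{-\kappa}$, and $C_c^\infty(C)$ is dense in all these spaces.

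\subsection{A criterion for (E2)}
Fix a blow-up with limit wedge $T$. Let $P(\xi)$ be a polynomial whose coefficients are linear maps from $\C^N$, $N\ge0$, to sections on $C$ with bounded support. We assume that
\[
 P(D_y)\varphi\in\wh\sT^t\qquad\text{for all }\varphi\in C_c^\infty(\R^q,\C^N).
\]
We also assume that the coefficients of $P(\xi)$ and of $\wh A^t(\xi)P(\xi)$ take values in $\cH_{p_0'}^{0,-\beta+\delta}(C)$ for some $\delta>0$.

\begin{proposition}\label{prop:normal}
All null solutions vanish, provided that
\begin{itemize}
\item[(a)] $\wh A^t(0):\cH_{p_0'}^{\mu,\mu-\beta}(C)\to\cH_{p_0'}^{0,-\beta}(C)$ is surjective, and
\item[(b)] for each $0\ne(\xi,\lambda)\in\R^q\times\Lambda$ and some $\kappa$, the map
\[
 (v,a)\mapsto(\bar\lambda-\wh A^t(\xi))(v+P(\xi)a)
\]
sends $\cK_{p_0'}^{\mu,\mu-\beta}(C)^\kappa\oplus\C^N$ onto $\cK_{p_0'}^{0,-\beta}(C)^\kappa$.
\end{itemize}
\end{proposition}

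\begin{proof}
Let $u$ be a null solution for $\lambda$, let $\psi\in C_c^\infty(C)$, and let $(\xi_0,\lambda)\ne0$. Choose a smooth $\tilde m\simeq m$ with $|\nabla^j\tilde m|\le Cm^{1-j}$, and set
\[
 \chi=\tilde m^\delta\exp(-\delta\langle t\rangle),\qquad\langle t\rangle=(1+t^2)^{1/2}.
\]
Then $|m^j\nabla^j\chi|\le C\delta\chi$ for $1\le j\le\mu$. So conjugation by $\chi$ changes $\wh A^t(\xi_0)$ by $O(\delta)$. Moreover, multiplication by $\chi^{-1}$ changes the finite rank operator $(\bar\lambda-\wh A^t(\xi_0))P(\xi_0)$ by $o(1)$ as $\delta\to0$. For small $\delta$, therefore, (b) holds at $\xi_0$ with both $\cK$-spaces multiplied by $\chi$.

Solving successively for the Taylor coefficients, with the bound from the open mapping theorem, we find a preimage $(v(\xi),a(\xi))$ of $\psi$ which is analytic near $\xi_0$. Multiply it by a test function $\wh\varphi(\xi)$ supported there and take the inverse Fourier transform. We obtain rapidly decreasing functions $v(y)$ and $a(y)$ with
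\[
 (\bar\lambda-A_T^t)\big(v+P(D_y)a\big)=\varphi\otimes\psi .
\]
By its growth condition, $u$ pairs continuously with rapidly decreasing functions of $y$ with values in $\chi\cK_{p_0'}^{0,-\beta}(C)^\kappa$. Approximating $v$ and $a$ by compactly supported smooth functions, we get $(u,\varphi\otimes\psi)=0$.

Thus the Fourier transform of $y\mapsto(u(y,\cdot),\psi)$ vanishes near $\xi_0$. For $\lambda\ne0$ this holds for every $\xi_0$, so $u=0$.

For $\lambda=0$ it follows that $(u(y,\cdot),\psi)$ is a polynomial in $y$. The bound $O(R^{q/p_0+2\delta})$ forces it to be constant. Hence $u$ is a section on $C$ with
\[
 \wh A(0)u=0,\qquad \|1_{\{t<R\}}u\|_{\beta-\delta,p_0}=O(R^{2\delta}).
\]
Now take $\chi=\tilde\rho^\delta\langle t\rangle^{-3\delta}$. Then $\chi u\in\cH_{p_0}^{0,\beta}(C)$ and $|\rho^j\nabla^j\chi|\le C\delta\chi$ for $1\le j\le\mu$. For small $\delta$, condition (a) lets us solve $\wh A^t(0)v=\psi$ with $v\in\chi\cH_{p_0'}^{\mu,\mu-\beta}(C)$. By density of $C_c^\infty(C)$ we get $(u,\psi)=0$.
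\end{proof}

\subsection{Extensions determined by a weight}

\begin{theorem}\label{thm:weight}
Assume \textup{(E1)}, and let $\beta$ be a weight. The following are equivalent.
\begin{itemize}
\item[(i)] There are $p$ and $\kappa$ such that
\[
 \lambda-\wh A(\xi):\cK_p^{\mu,\beta}(C)^\kappa\longrightarrow\cK_p^{0,\beta-\mu}(C)^\kappa
\]
is invertible for every model wedge and all $0\ne(\xi,\lambda)\in\R^q\times\Lambda$.
\item[(ii)] For some $p$, $\Lambda$ is a sector of minimal growth for $A$ in $\cH_p^{0,\beta-\mu}$ with domain $\cH_p^{\mu,\beta}$.
\item[(iii)] Let $1<p<\infty$, $s\in\N_0$, and $\gamma=\beta-\mu$ or $\beta-\mu<\gamma<\beta$. Then the extension $\ulA$ in $\cH_p^{s,\gamma}$ with domain \eqref{eq:weightdomain} is such that $\ulA+c$ has a bounded $H_\infty$-calculus for large $c$.
\end{itemize}
If they hold, then \textup{(ii)} holds for every $p$, and so does \textup{(i)} with $\kappa=\mu-\beta$.
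\end{theorem}

\begin{proof}
Put $\alpha=\beta-\mu$. We consider the following two estimates for $v\in C_c^\infty(C)$:
\begin{align}
 \|v\|_{\cK_p^{0,\beta}(C)^\kappa}&\le C\|(\lambda-\wh A(\xi))v\|_{\cK_p^{0,\alpha}(C)^\kappa},\label{eq:N1}\\
 \|v\|_{\cK_{p'}^{0,-\alpha}(C)^{-\kappa}}&\le C\|(\bar\lambda-\wh A^t(\xi))v\|_{\cK_{p'}^{0,-\beta}(C)^{-\kappa}}.\label{eq:N2}
\end{align}
By \eqref{eq:interior}, the left-hand sides may be replaced by the norms of order $\mu$. By the Hahn--Banach theorem and \eqref{eq:interior}, each estimate implies that the operator in the other one is surjective, acting from the space of order $\mu$. It follows that the two estimates together are equivalent to the invertibility in (i).

\emph{(i) implies (ii) for every $p$.} We verify (E2) for the boundary condition of Example \ref{ex:bc}(a), with $p_0$ the exponent in (i). Condition (b) of Proposition \ref{prop:normal} holds with $N=0$, for the problem and for its adjoint, by what was just said. Apply \eqref{eq:N1} and \eqref{eq:N2} to dilates of $v$ which concentrate at the tip of $C$. In the limit we obtain the same two estimates for $\wh A(0)$ in the spaces $\cH(C)$. These give condition (a) for both problems.

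Now Theorem \ref{thm:res} with $\gamma=\alpha$ and \eqref{eq:interior} show that, for every $p$, the operator $R(\lambda)$ extends to a bounded right inverse of $\lambda-A:\cH_p^{\mu,\beta}\to\cH_p^{0,\alpha}$. Its norm on $\cH_p^{0,\alpha}$ is $O(|\lambda|^{-1})$. It is a left inverse on the dense subspace $C_c^\infty(M)$, hence everywhere.

\emph{(ii) implies (i) with the same $p$ and $\kappa=\mu-\beta$.} For large $\lambda\in\Lambda$ and $u,v\in C_c^\infty(M)$, (ii) and duality give
\begin{gather*}
 \sum_{j\le\mu}\|\rho^{j-\mu}\nabla^ju\|_{\alpha,p}+|\lambda|\,\|u\|_{\alpha,p}\le C\|(\lambda-A)u\|_{\alpha,p},\\
 \|v\|_{-\alpha,p'}\le C\|m_r^\mu(\bar\lambda-A^t)v\|_{-\alpha,p'} .
\end{gather*}
Use these with $\lambda\ell_k^{-\mu}$ in place of $\lambda$, along a blow-up converging to a given model wedge. By \eqref{eq:wlimit}, both estimates pass to $A_T$ for every $0\ne\lambda\in\Lambda$. By continuity the first one also holds for $\lambda=0$.

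Insert functions $\varphi(y/R)e^{iy\xi}v$ with $\varphi\in C_c^\infty(\R^q)$, $v\in C_c^\infty(C)$, and let $R\to\infty$. The first estimate becomes
\[
 \|\rho^{-\mu}v\|_{\alpha,p}+(|\xi|^\mu+|\lambda|)\|v\|_{\alpha,p}\le C\|(\lambda-\wh A(\xi))v\|_{\alpha,p},
\]
which gives \eqref{eq:N1} for all $(\xi,\lambda)\ne0$. The second gives \eqref{eq:N2} for $\lambda\ne0$. So $\lambda-\wh A(\xi)$ is invertible for $\lambda\ne0$. For $\xi\ne0$, the operator $\wh A(\xi)$ is bounded below and is a norm limit of invertible operators. Hence it is invertible too.

\emph{(i) implies (iii).} We now know (i) for every $p$, so we may take $p_0=p$. For $\alpha<\gamma<\beta$, the assertion is Theorem \ref{thm:hinfty}.

For $\gamma=\alpha$, note that $\tilde\rho^{\tau}A\tilde\rho^{-\tau}-A$ has norm $O(\tau)$ from $\cH_p^{\mu,\beta}$ to $\cH_p^{0,\alpha}$. Thus (ii) persists for the weight $\beta-\tau$ if $\tau>0$ is small. By the case already treated, the calculus on $\cH_p^{s,\alpha}$ is bounded for the extension determined by $\beta-\tau$. Its domain contains $\cH_p^{s+\mu,\beta}$. For large $\lambda\in\Lambda$, the operator $\lambda-A$ already maps the latter space onto $\cH_p^{s,\alpha}$, by (ii) and interior regularity. So the two domains coincide.

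Finally, (iii) contains (ii).
\end{proof}

\subsection{Strongly elliptic systems}

\begin{corollary}\label{cor:coercive}
Let $\mu$ be even and
\[
 Q(u)=\sum_{j\le\mu/2}\|\rho^{j-\mu/2}\nabla^ju\|_{L_2}^2 .
\]
Suppose that, with constants $c_1>0$ and $c_2$,
\begin{equation}\label{eq:garding}
 \operatorname{Re}(Au,u)\ge c_1Q(u)-c_2\|u\|_{L_2}^2,\qquad u\in C_c^\infty(M).
\end{equation}
Then there is a $\theta<\pi/2$ for which Theorem \textup{\ref{thm:weight}(iii)} holds with $\beta=\mu/2$. In particular, after a shift, the extension determined by this weight has a bounded $H_\infty$-calculus and maximal regularity on $\cH_p^{s,\gamma}$ for all $s\in\N_0$, all $1<p<\infty$, and all $\gamma$ with $\max_j|\gamma_j|<\mu/2$. If $A=A^t$, every $\theta>0$ is allowed.
\end{corollary}

\begin{proof}
Integration by parts gives $|(Au,u)|\le CQ(u)$. So the numerical range of $A+c_2$ lies in a sector of half-angle $\theta_0<\pi/2$, and $\theta_0=0$ if $A=A^t$. For $\theta>\theta_0$ and $\lambda\in\Lambda$ it follows that
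\[
 |((\lambda-c_2-A)u,u)|\ge c\,\big(Q(u)+|\lambda|\,\|u\|_{L_2}^2\big).
\]
In a blow-up this inequality passes to $A_T$, with the same constant, and the shift $c_2$ disappears. The Euclidean models give (E1). On a wedge we insert $\varphi(y/R)e^{iy\xi}v$ as before. For $(\xi,\lambda)\ne0$ we obtain
\[
 \|m^{-\mu/2}v\|_{L_2}^2\le C\,|((\lambda-\wh A(\xi))v,v)|.
\]
By the Cauchy--Schwarz inequality, this yields \eqref{eq:N1} and \eqref{eq:N2} with $p=2$, $\beta=\mu/2$ and $\kappa=0$.
\end{proof}

For $p=2$, $s=0$ and $\gamma=0$, the extension in the corollary is the operator associated with the closure of the form $(Au,u)$. By the inequalities of G\aa rding and Hardy, \eqref{eq:garding} holds for every strongly elliptic system with smooth coefficients on a bounded Lipschitz polyhedron in $\R^n$. The corollary then concerns the Dirichlet problem, in any dimension and for any order. Unweighted $L_p$ is the space $\cH_p^{0,\gamma}$ with $\gamma_j=\cd_j(\frac12-\frac1p)$.

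\subsection{A boundary condition with variable indicial roots}
Let $\ol M$ be a compact manifold with boundary $Y$, with a product metric on a collar $[0,t_0)\times Y$. Let $a:Y\to(0,1)$ be smooth, and let $A=-\Delta+V$, where $V$ is real, smooth in the interior, and
\[
 V=\big(a(y)^2-\tfrac14\big)t^{-2}\qquad\text{on the collar}.
\]
The indicial roots are $\frac12\pm a(y)$. We select the more singular one. With a cut-off function $\omega$ near $t=0$, put
\[
 \sT=\sT^t=C_c^\infty(M)+\{\omega(t)\,t^{1/2-a(y)}\varphi(y):\varphi\in C^\infty(Y)\}.
\]
Let $p_0=2$ and $0<\beta=-\alpha<1-\max a$. The operator $A$ maps the new functions to functions of size $O(t^{1/2-a}\log^2t)$, and their mutual Wronskians vanish at $t=0$. So this is a boundary condition.

\begin{corollary}
For this boundary condition and every $\theta>0$, the operator $\ulA+c$ has a bounded $H_\infty$-calculus on $\cH_p^{s,\gamma}$ for large $c$, whenever $s\in\N_0$, $1<p<\infty$ and $|\gamma|<1-\max a$.
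\end{corollary}

\begin{proof}
Choose $\beta>|\gamma|$. Condition (E1) is clear. In a blow-up at $y_0\in Y$, with $a_0=a(y_0)$, the normal family is
\[
 \wh A(\xi)=-\partial_t^2+(a_0^2-\tfrac14)t^{-2}+|\xi|^2 .
\]
In rescaled coordinates centred at points $y_k\to y_0$ of $Y$, the functions $\omega(t)t^{1/2-a(y_k+\ell_ky)}\varphi(y)$ are pull-backs of elements of $\sT^t$. They converge in the required sense, since the normal part of $A_k$ annihilates them near $t=0$. So we may apply Proposition \ref{prop:normal} with $N=1$ and $P=\omega\,t^{1/2-a_0}$.

Condition (a) holds by the Mellin transform, because $\frac32-\beta\ne\frac12\pm a_0$. For the same reason, and because $|\xi|^2-\lambda\notin(-\infty,0]$ for $(\xi,\lambda)\ne0$, the ordinary differential operator
\[
 \bar\lambda-\wh A(\xi):\cK_2^{2,2-\beta}(C)\longrightarrow\cK_2^{0,-\beta}(C)
\]
is Fredholm. The annihilator of its range is spanned by $t^{1/2}K_{a_0}\big(t\sqrt{|\xi|^2-\lambda}\big)$, where $K_{a_0}$ is the modified Bessel function. The pairing of this function with $(\bar\lambda-\wh A(\xi))P$ is, up to sign, the Wronskian at $t=0$. It is a non-zero multiple of the coefficient of $t^{1/2+a_0}$ in the Bessel expansion, and that coefficient does not vanish. This proves (b). The problem is its own adjoint, so (E2) holds and Theorem \ref{thm:hinfty} applies.
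\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} K. Abe and Y. Giga, \emph{Analyticity of the Stokes semigroup in spaces of bounded functions}, Acta Math. \textbf{211} (2013), 1--46.

\bibitem{ALMP} P. Albin, \'E. Leichtnam, R. Mazzeo and P. Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 241--310.

\bibitem{AHS} H. Amann, M. Hieber and G. Simonett, \emph{Bounded $H_\infty$-calculus for elliptic operators}, Differential Integral Equations \textbf{7} (1994), 613--653.

\bibitem{BK} S. Blunck and P. C. Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoamericana \textbf{19} (2003), 919--942.

\bibitem{CLW} P. A. Cioica-Licht, E. Lorist and P. T. Werner, \emph{$H^\infty$-calculus for the Dirichlet Laplacian on conical domains}, arXiv:2509.09519.

\bibitem{CSS} S. Coriasco, E. Schrohe and J. Seiler, \emph{Bounded $H_\infty$-calculus for differential operators on conic manifolds with boundary}, Comm. Partial Differential Equations \textbf{32} (2007), 229--255.

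\bibitem{Da} M. Dauge, \emph{Elliptic Boundary Value Problems on Corner Domains}, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem{Do} G. Dore, \emph{$H^\infty$ functional calculus in real interpolation spaces}, Studia Math. \textbf{137} (1999), 161--167.

\bibitem{DR} X. T. Duong and D. W. Robinson, \emph{Semigroup kernels, Poisson bounds, and holomorphic functional calculus}, J. Funct. Anal. \textbf{142} (1996), 89--128.

\bibitem{GKM1} J. B. Gil, T. Krainer and G. A. Mendoza, \emph{Resolvents of elliptic cone operators}, J. Funct. Anal. \textbf{241} (2006), 1--55.

\bibitem{GKM2} J. B. Gil, T. Krainer and G. A. Mendoza, \emph{On the closure of elliptic wedge operators}, J. Geom. Anal. \textbf{23} (2013), 2035--2062.

\bibitem{KM} T. Krainer and G. A. Mendoza, \emph{Boundary value problems for first order elliptic wedge operators}, Amer. J. Math. \textbf{138} (2016), 585--656.

\bibitem{KW} P. C. Kunstmann and L. Weis, \emph{Maximal $L_p$-regularity for parabolic equations, Fourier multiplier theorems and $H^\infty$-functional calculus}, in: Lecture Notes in Math. 1855, Springer, 2004, 65--311.

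\bibitem{LS} M. Lindner and M. Seidel, \emph{An affirmative answer to a core issue on limit operators}, J. Funct. Anal. \textbf{267} (2014), 901--917.

\bibitem{MR} V. Maz'ya and J. Rossmann, \emph{Elliptic Equations in Polyhedral Domains}, Amer. Math. Soc., 2010.

\bibitem{Ma} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

\bibitem{Ro} N. Roidos, \emph{Maximal $L^q$-regularity for the Laplacian on manifolds with edges}, preprint, 2023.

\bibitem{RSS} N. Roidos, E. Schrohe and J. Seiler, \emph{Bounded $H_\infty$-calculus for boundary value problems on manifolds with conical singularities}, J. Differential Equations \textbf{297} (2021), 370--408.

\bibitem{SS} E. Schrohe and J. Seiler, \emph{Bounded $H_\infty$-calculus for cone differential operators}, J. Evol. Equ. \textbf{18} (2018), 1395--1425.

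\bibitem{Schu} B.-W. Schulze, \emph{Pseudo-Differential Operators on Manifolds with Singularities}, North-Holland, 1991.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\end{thebibliography}

\end{document}
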